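\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Scaling limits of coherent states and the homogeneity of K\"{a}hler--Einstein submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Compact K\"{a}hler--Einstein submanifolds of complex projective space are conjectured to be homogeneous. We study anisotropic rescalings of their coherent state kernel at points where it vanishes, and show that every rescaling with a non-degenerate limit is induced by automorphisms. This gives a necessary and sufficient condition for homogeneity in any dimension and codimension. It also gives a sharp bound on the multiplicities of the kernel, and equality along a single subvariety forces homogeneity. We deduce the conjecture when the zero set of the kernel is locally a hyperplane arrangement. The general case is not settled here.
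\end{abstract}

\section{Introduction}

Let $M\subseteq \mathbb{P}^N$ be a connected projective manifold of dimension $n\ge 1$, contained in no hyperplane. Let $L$ be the restriction of $\mathcal{O}(1)$, and $s_0,\ldots,s_N\in H^0(M,L)$ the homogeneous coordinates. If $\overline{M}$ is the conjugate manifold, the \textit{coherent state kernel}
$$
K(x,y):=\sum_{j=0}^N s_j(x)\otimes\overline{s_j(y)}
$$
is a holomorphic section of $L\boxtimes \overline{L}$ on $X:=M\times\overline{M}$. The Fubini--Study form restricts on $M$ to $\omega=i\,\partial\overline{\partial}\log K(x,x)$. We call $D:=\mathrm{div}(K)$ the \textit{polar divisor}; it does not meet the diagonal.

We assume throughout that $\omega$ is Einstein:
\begin{equation}
\label{eqn:einstein}
\mathrm{Ric}(\omega)=\gamma\,\omega .
\end{equation}
By a theorem of Hulin, $\gamma>0$ \cite{hu}. Hence $M$ is a Fano manifold and $\gamma$ is rational.

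Every known solution of (\ref{eqn:einstein}) is a flag manifold with an invariant metric, and it is a long-standing conjecture that there are no others (see \cite{lz}). This was proved for hypersurfaces by Smyth \cite{sm} and Chern \cite{ch}, for complete intersections by Hano \cite{ha}, and in codimension two by Tsukada \cite{ts}. Without restrictions on the codimension, surfaces were recently classified by Caib\u{a}r and Loi \cite{cl}, and threefolds are treated in \cite{three}.

Here we restrict neither the dimension nor the codimension, and we assume no symmetry. Instead, we produce automorphisms from the behavior of $K$ near $D$. That a rescaling at the boundary may reveal automorphisms is the idea of the scaling method in several complex variables \cite{pi}. In the present setting, the passage from a local limit to a global automorphism is provided by the valuative theory of K-stability \cite{f}, \cite{li}, \cite{bx}.

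Local coordinates will always be regular functions, that is, a regular system of parameters in the algebraic local ring. In local coordinates $\mathbf{z}$ on $M$ and $\mathbf{w}$ on $\overline{M}$, and in local frames, $K$ is a holomorphic function $K(\mathbf{z},\mathbf{w})$. For any holomorphic function $F\not\equiv 0$ of $(\mathbf{z},\mathbf{w})$, set
$$
\mathcal{J}(F):=\det\left(\frac{\partial^2\log F}{\partial z_i\,\partial w_j}\right).
$$
For $\mathbf{a}\in\mathbb{Z}_{\ge 0}^n$, write $|\mathbf{a}|:=\sum_j a_j$ and $t^{\mathbf{a}}\mathbf{z}:=(t^{a_1}z_1,\ldots,t^{a_n}z_n)$.

\begin{defn}
A \textit{scaling} at $(x,y)\in X$ consists of local coordinates $\mathbf{z}$ and $\mathbf{w}$, centered at $x$ and $y$, and of weights $\mathbf{a},\mathbf{b}\in\mathbb{Z}_{\ge 0}^n$. Its \textit{exponent} $d$ and its \textit{limit} $K_0\not\equiv 0$ are defined by
\begin{equation}
\label{eqn:scaling}
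K\left(t^{\mathbf{a}}\mathbf{z},t^{\mathbf{b}}\mathbf{w}\right)=t^d\,\big(K_0(\mathbf{z},\mathbf{w})+O(t)\big),\qquad t\rightarrow 0 .
\end{equation}
The scaling is \textit{non-degenerate} if $\mathcal{J}(K_0)\not\equiv 0$.
\end{defn}

A scaling determines a monomial valuation on the function field of $M$,
$$
v_{\mathbf{a}}(f):=\mathrm{ord}_{t=0}\,f\left(t^{\mathbf{a}}\mathbf{z}\right)\qquad(\mathbf{z}\text{ general}),
$$
and likewise a valuation $v_{\mathbf{b}}$ on that of $\overline{M}$. An algebraic one-parameter subgroup $\lambda:\mathbb{C}^*\rightarrow\mathrm{Aut}(M)$ also determines a valuation,
$$
\mathrm{wt}_\lambda(f):=\mathrm{ord}_{t=0}\,f\big(\lambda(t)\,p\big)\qquad(p\in M\text{ general}).
$$
The center of $\mathrm{wt}_\lambda$ is the \textit{source} of $\lambda$, namely the component of the fixed locus containing $\lim_{t\rightarrow 0}\lambda(t)\,p$ for general $p$.

\begin{thm}
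\label{thm:action}
Every scaling satisfies
\begin{equation}
\label{eqn:inequality}
\gamma\,d\le|\mathbf{a}|+|\mathbf{b}|,
\end{equation}
with equality if and only if it is non-degenerate. If equality holds and $\mathbf{a}\neq\mathbf{0}$, then $v_{\mathbf{a}}$ is a positive multiple of $\mathrm{wt}_\lambda$ for a non-trivial one-parameter subgroup $\lambda$ of $\mathrm{Aut}(M)$.
\end{thm}

Thus one such scaling, at one point, makes $\mathrm{Aut}(M)$ infinite. Letting the point move, we obtain a characterization of the homogeneous case.

\begin{thm}
\label{thm:criterion}
The following conditions are equivalent:
\begin{enumerate}
\item $(M,\omega)$ is a homogeneous K\"{a}hler manifold;
\item for $x$ in a Zariski dense subset of $M$, there is a non-degenerate scaling at some point $(x,y)$, with $a_j>0$ for every $j$.
\end{enumerate}
\end{thm}

The second condition can be checked along a single stratum of $D$. Let $S\subseteq\mathrm{supp}(D)$ be an irreducible subvariety of codimension $m$ in $X$, and let $\mu$ be the multiplicity of $D$ along $S$. Near a general point $(x,y)\in S$, choose local equations $\rho=(\rho_1,\ldots,\rho_m)$ for $S$. The lowest order term of $K$ at $(x,y)$ is that of $P(\rho)$, for a homogeneous polynomial $P$ of degree $\mu$, the transverse tangent cone of $D$.

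If $S$ dominates both factors of $X$, the partial differentials $d_x\rho$ and $d_y\rho$ have rank $m$. The mixed second derivatives of the $\rho_j$ then restrict to bilinear forms
$$
B_j:\ker(d_x\rho)\times\ker(d_y\rho)\longrightarrow\mathbb{C},\qquad j=1,\ldots,m,
$$
which we call the Levi forms of $S$.

\begin{cor}
\label{cor:multiplicity}
For every $S$ we have
\begin{equation}
\label{eqn:multiplicity}
\gamma\,\mu\le n+m .
\end{equation}
If equality holds for one $S$, then $(M,\omega)$ is homogeneous. Equality holds if and only if $S$ dominates both factors, $\nabla\log P:\mathbb{C}^m\dashrightarrow\mathbb{C}^m$ is dominant, and some linear combination of the $B_j$ is non-degenerate.
\end{cor}

For $\mu\ge 2$, the condition on $P$ says that its Hessian determinant does not vanish identically. For $m=n$, the condition on the $B_j$ is empty.

\begin{rem}
The bound is sharp. For the Grassmannian of $r$-planes in $\mathbb{C}^l$, with $2r\le l$, in the Pl\"{u}cker embedding, $\gamma=l$ and $K$ is the determinant of the $r\times r$ matrix of Hermitian products between bases of two planes. Along the locus of orthogonal pairs, $\mu=r$ and $m=r^2$, so $\gamma\mu=r(l-r)+r^2=n+m$.
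\end{rem}

It remains to find a subvariety along which equality holds. When the singularities of $D$ are of a simple enough type, Hodge theory provides one.

\begin{thm}
\label{thm:arrangement}
Suppose that near each point of $X$ at least one of the following holds:
\begin{enumerate}
\item in suitable holomorphic coordinates, $\mathrm{supp}(D)$ is a union of hyperplanes;
\item the pair $(X,\gamma D)$ is log canonical.
\end{enumerate}
Then $(M,\omega)$ is homogeneous. In particular, this is so if $\mathrm{supp}(D)$ has normal crossings.
\end{thm}

\begin{rem}
These results do not prove the conjecture in general. By Theorem \ref{thm:criterion}, it is equivalent to the existence of non-degenerate scalings with positive weights over a dense set of points. We have not established their existence when $D$ has arbitrary singularities.
\end{rem}

\section{Proof of Theorem \ref{thm:action}.}

The expression
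\begin{equation}
\label{eqn:Theta}
\Theta:=\sum_{i,j}\frac{\partial^2\log K}{\partial z_i\,\partial w_j}\,dz_i\wedge dw_j
\end{equation}
does not depend on coordinates or frames. It defines a rational 2-form on $X$, regular on $U:=X\setminus\mathrm{supp}(D)$, whose restriction to the diagonal is $-i\,\omega$. We first extend the Einstein equation away from the diagonal.

\begin{lem}
\label{lem:divisor}
We have $\mathrm{div}(\Theta^n)=-\gamma D$. In particular, $\gamma D$ has integer coefficients, and near any point of $X$
\begin{equation}
\label{eqn:monge-ampere}
\big|\mathcal{J}(K)\big|=h\,|K|^{-\gamma}
\end{equation}
for a continuous function $h>0$.
\end{lem}

\begin{proof}
Choose an integer $q>0$ with $q\gamma\in\mathbb{Z}$. On a Fano manifold a line bundle is determined by its real Chern class, so (\ref{eqn:einstein}) implies that $(\Omega_M^n)^{\otimes q}\otimes L^{\otimes q\gamma}$ is trivial. Fix a trivialization, and use the conjugate one on $\overline{M}$. Then
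$$
F:=(\Theta^n)^{\otimes q}\otimes K^{q\gamma}
$$
is a rational function on $X$, regular on $U$. On the diagonal, $F$ is nowhere zero and has constant argument. By (\ref{eqn:einstein}), $\log|F|$ is pluriharmonic there, hence constant. The diagonal is totally real and of maximal dimension, so $F$ is a non-zero constant on $X$.
\end{proof}

Multiplying a function by a non-zero constant does not change $\mathcal{J}$. Therefore, at any $(\mathbf{z},\mathbf{w})$ with $K_0(\mathbf{z},\mathbf{w})\neq 0$, the chain rule and (\ref{eqn:scaling}) give
$$
\mathcal{J}(K_0)(\mathbf{z},\mathbf{w})=\lim_{t\rightarrow 0}\,t^{|\mathbf{a}|+|\mathbf{b}|}\,\mathcal{J}(K)\left(t^{\mathbf{a}}\mathbf{z},t^{\mathbf{b}}\mathbf{w}\right).
$$
By (\ref{eqn:monge-ampere}), the modulus of the quantity under the limit is
$$
|t|^{|\mathbf{a}|+|\mathbf{b}|-\gamma d}\,\big(c+o(1)\big),\qquad c=c(\mathbf{z},\mathbf{w})>0 .
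$$
The limit is finite, which proves (\ref{eqn:inequality}), and it is non-zero exactly when $\gamma d=|\mathbf{a}|+|\mathbf{b}|$.

For the last claim we need some facts on K-stability. Let $v$ be a divisorial valuation on $M$, with log discrepancy $A(v)$. It filters the space $H_k:=H^0(M,L^{\otimes k})$, of dimension $N_k$. If $(\sigma_i)$ is a basis compatible with the filtration, the sum $\sum_i v(\sigma_i)$ is independent of the basis, and the limit
$$
\mathcal{S}(v):=\lim_{k\rightarrow+\infty}\frac{1}{k\,N_k}\sum_{i=1}^{N_k}v(\sigma_i)
$$
exists \cite{bj}. The corresponding invariant for the anticanonical bundle is $\gamma\,\mathcal{S}(v)$. We use the following results.
\begin{enumerate}
\item[(K1)] A K\"{a}hler--Einstein Fano manifold is K-polystable. That is, it is K-semistable, and every normal test configuration with vanishing Donaldson--Futaki invariant is a product \cite{b}.
\item[(K2)] If $M$ is K-semistable, then $A(v)\ge\gamma\,\mathcal{S}(v)$ for every divisorial $v$ \cite{f}, \cite{li}.
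\item[(K3)] If moreover $A(v)=\gamma\,\mathcal{S}(v)$, then $v$ induces a non-trivial special test configuration with vanishing Donaldson--Futaki invariant \cite[Theorem 4.1]{bx}. The order of vanishing along its central fibre restricts to a positive multiple of $v$ on the function field of $M$.
\end{enumerate}
The central fibre of a product test configuration induces a valuation of the form $\mathrm{wt}_\lambda$. Hence it suffices to prove that
\begin{equation}
\label{eqn:goal}
A(v_{\mathbf{a}})=\gamma\,\mathcal{S}(v_{\mathbf{a}}).
\end{equation}

For $\mathbf{a}\neq\mathbf{0}$, the valuation $v_{\mathbf{a}}$ is divisorial, being defined by a weighted blow-up, and $A(v_{\mathbf{a}})=|\mathbf{a}|$. The same applies to $v_{\mathbf{b}}$ on the K\"{a}hler--Einstein manifold $\overline{M}$. If $\mathbf{b}=\mathbf{0}$, we set $A(v_{\mathbf{b}})=\mathcal{S}(v_{\mathbf{b}})=0$.

The next Lemma compares the local exponent $d$ with these global invariants.

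\begin{lem}
\label{lem:determinant}
Every scaling satisfies $d\le\mathcal{S}(v_{\mathbf{a}})+\mathcal{S}(v_{\mathbf{b}})$.
\end{lem}

\begin{proof}
For $k\gg 0$, the monomials $s^\alpha$ of degree $k$ span $H_k$. Hence
$$
K^k=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\;s^\alpha\otimes\overline{s^\alpha}\in H_k\otimes\overline{H}_k
$$
is a positive definite tensor. Choose a basis $(\sigma_i)$ of $H_k$ compatible with $v_{\mathbf{a}}$, and a basis $(\tau_j)$ of $\overline{H}_k$ compatible with $v_{\mathbf{b}}$. Then
$$
K^k=\sum_{i,j}c_{ij}\,\sigma_i\otimes\tau_j,\qquad\det(c_{ij})\neq 0 .
$$

In the given frames, write
$$
\sigma_i\left(t^{\mathbf{a}}\mathbf{z}\right)=t^{v_{\mathbf{a}}(\sigma_i)}\,\big(\sigma_i^0(\mathbf{z})+O(t)\big),
$$
and define $\tau_j^0(\mathbf{w})$ in the same way. By compatibility, the $\sigma_i^0$ are linearly independent, and so are the $\tau_j^0$. The products $\sigma_i^0(\mathbf{z})\,\tau_j^0(\mathbf{w})$ are then linearly independent too, so no cancellation occurs among the terms of lowest order in $t$. Comparing with the $k$-th power of (\ref{eqn:scaling}), we get
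\begin{equation}
\label{eqn:minimum}
k\,d=\min\big\{v_{\mathbf{a}}(\sigma_i)+v_{\mathbf{b}}(\tau_j):\,c_{ij}\neq 0\big\}.
\end{equation}

Since $\det(c_{ij})\neq 0$, there is a permutation $\pi$ with $c_{i\,\pi(i)}\neq 0$ for every $i$. Applying (\ref{eqn:minimum}) to the pairs $\big(i,\pi(i)\big)$ and summing,
$$
N_k\,k\,d\le\sum_i v_{\mathbf{a}}(\sigma_i)+\sum_j v_{\mathbf{b}}(\tau_j).
$$
Now divide by $kN_k$ and let $k\rightarrow+\infty$.
\end{proof}

By Lemma \ref{lem:determinant} and (K2),
$$
\gamma\,d\le\gamma\,\mathcal{S}(v_{\mathbf{a}})+\gamma\,\mathcal{S}(v_{\mathbf{b}})\le A(v_{\mathbf{a}})+A(v_{\mathbf{b}})=|\mathbf{a}|+|\mathbf{b}|.
$$
For a non-degenerate scaling the two ends coincide. As (K2) holds for each valuation separately, it must be an equality for each. This gives (\ref{eqn:goal}), and proves Theorem \ref{thm:action}.

\section{Proof of Theorem \ref{thm:criterion}.}

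Let $G$ be the identity component of $\mathrm{Aut}(M)$. By Matsushima's theorem \cite{ma}, $G$ is reductive, and is the complexification of the identity component of the group of holomorphic isometries.

Call $x\in M$ \textit{attracting} if $\{x\}$ is the source of some one-parameter subgroup $\lambda$ of $G$. In that case all the weights of $\lambda$ on $T_xM$ are positive. Moreover, $\lambda(t)\,p\rightarrow x$ as $t\rightarrow 0$, locally uniformly for $p$ in a Zariski open neighborhood $C$ of $x$ \cite{bb}.

\begin{lem}
\label{lem:orbits}
The attracting points form a finite union of closed $G$-orbits.
\end{lem}

\begin{proof}
The set of attracting points is $G$-invariant. Every one-parameter subgroup is conjugate into a fixed maximal torus $T$. If $\lambda$ takes values in $T$ and has source $\{x\}$, then $T$ fixes $x$, since it commutes with $\lambda$. As $x$ is isolated among the fixed points of $\lambda$, it is an isolated point of $M^T$. There are finitely many such points, hence finitely many orbits.

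Next let $x$ be attracting for $\lambda$, and consider the parabolic subgroup
$$
Q:=\left\{g\in G:\,\lim_{t\rightarrow 0}\lambda(t)^{-1}g\,\lambda(t)\text{ exists in }G\right\}.
$$
For $g\in Q$, set $g_t:=\lambda(t)^{-1}g\,\lambda(t)$ and let $g_0$ be the limit. Choose $p\in C\cap g_0^{-1}C$. For small $t$, the point $g_t\,p$ stays in a compact subset of $C$, so
$$
g\,x=\lim_{t\rightarrow 0}g\,\lambda(t)\,p=\lim_{t\rightarrow 0}\lambda(t)\,g_t\,p=x .
$$
Thus $G\cdot x$ is the image of the projective variety $G/Q$, and is closed.
\end{proof}

Suppose that the second condition holds. When all the $a_j$ are positive, the center of $v_{\mathbf{a}}$ is $\{x\}$, so $x$ is attracting by Theorem \ref{thm:action}. The attracting points are therefore Zariski dense, and by Lemma \ref{lem:orbits} $M$ is a single $G$-orbit. A maximal compact subgroup of $G$ acts transitively on any projective $G$-orbit, so $(M,\omega)$ is homogeneous.

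Conversely, suppose that $(M,\omega)$ is homogeneous. Being Fano, $M$ is a flag manifold, so some circle of holomorphic isometries acts with isolated fixed points. After passing to a finite cover of the circle, the action lifts to $L$, preserving its Hermitian metric. It then preserves $K$ on the diagonal, hence on all of $X$. Its complexification is an algebraic $\mathbb{C}^*$-action on $M\times\overline{M}$ which preserves $K$ and has isolated fixed points.

Let $(x,y)$ be the source of this action. Choose coordinates and frames consisting of eigenvectors, on invariant affine neighborhoods of $x$ and $y$. The action then reads $(\mathbf{z},\mathbf{w})\mapsto\left(t^{\mathbf{a}}\mathbf{z},t^{\mathbf{b}}\mathbf{w}\right)$ with positive weights, and the invariance of $K$ becomes
$$
K\left(t^{\mathbf{a}}\mathbf{z},t^{\mathbf{b}}\mathbf{w}\right)=t^d\,K(\mathbf{z},\mathbf{w})
$$
for some $d$. Thus $K_0=K$, and the scaling is non-degenerate by Lemma \ref{lem:divisor}. Holomorphic isometries carry this scaling to one over any prescribed point of $M$.

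\section{Proof of Corollary \ref{cor:multiplicity}.}

Let $(x,y)$ be a general point of $S$. Near it, $S$ is smooth, the two projections have constant rank on $S$, and $K\in(\rho_1,\ldots,\rho_m)^\mu$. Let $m'$ and $m''$ be the ranks of $d_x\rho$ and $d_y\rho$.

Choose coordinates $\mathbf{z}$ such that, at $(x,y)$, the $d_x\rho_j$ lie in the span of $dz_1,\ldots,dz_{m'}$. Give weight 2 to $z_1,\ldots,z_{m'}$ and weight 1 to the other coordinates. Choose $\mathbf{w}$ and its weights in the same way. Then
$$
|\mathbf{a}|=n+m',\qquad|\mathbf{b}|=n+m''.
$$
Every monomial in the Taylor series of $\rho_j$ has weight at least 2, so $d\ge 2\mu$. By Theorem \ref{thm:action},
\begin{equation}
\label{eqn:chain}
2\,\gamma\,\mu\le\gamma\,d\le 2n+m'+m''\le 2\,(n+m),
\end{equation}
which proves (\ref{eqn:multiplicity}).

If equality holds in (\ref{eqn:multiplicity}), then it holds throughout (\ref{eqn:chain}). Hence the scaling is non-degenerate, and $m'=m''=m$. The latter condition means that both projections of $S$ are submersive at $(x,y)$. Since $(x,y)$ was a general point of $S$, the second condition of Theorem \ref{thm:criterion} is satisfied, and $(M,\omega)$ is homogeneous.

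To characterize equality, we may now assume that $S$ dominates both factors. As coordinates of weight 2, take $\mathbf{u}:=\rho(\cdot,y)$ and $\mathbf{u}'=\rho(x,\cdot)$. Complete them by coordinates $\xi$ and $\xi'$ of weight 1. Up to terms of weight at least 3, $\rho$ equals
$$
\sigma:=\mathbf{u}+\mathbf{u}'+B(\xi,\xi'),\qquad B=(B_1,\ldots,B_m).
$$
Therefore $d=2\mu$ and $K_0=P(\sigma)$, and equality holds in (\ref{eqn:multiplicity}) if and only if this scaling is non-degenerate.

Set $\Phi:=\log P$. The matrix of mixed second derivatives of $\Phi(\sigma)$ is
$$
\left(\frac{\partial\sigma}{\partial(\mathbf{u},\xi)}\right)^{t}\Phi''(\sigma)\,\frac{\partial\sigma}{\partial(\mathbf{u}',\xi')}
+\begin{pmatrix}0&0\\0&\sum_j\partial_j\Phi(\sigma)\,B_j\end{pmatrix}.
$$
Since $\partial\sigma/\partial\mathbf{u}=\partial\sigma/\partial\mathbf{u}'=I_m$, row and column operations give
$$
\mathcal{J}(K_0)=\det\Phi''(\sigma)\cdot\det\Big(\sum_j\partial_j\Phi(\sigma)\,B_j\Big).
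$$
The first factor is not identically zero exactly when $\nabla\Phi$ is dominant. In that case, the second factor is not identically zero exactly when some linear combination of the $B_j$ is non-degenerate.

\section{Proof of Theorem \ref{thm:arrangement}.}

Let $Z:=\mathrm{supp}(D)$, so that $U=X\setminus Z$. The sheaf $\Omega_X^{2n}(*Z)$ of top degree forms with poles along $Z$ carries Saito's Hodge filtration by $\mathcal{O}_X$-submodules \cite{sa}, \cite{mp}. We index it as $\mathcal{F}_0\subseteq\mathcal{F}_1\subseteq\cdots$, and use the following properties.
\begin{enumerate}
\item[(H1)] $\mathcal{F}_0$ consists of the forms having at most logarithmic poles on a log resolution of $(X,Z)$.
\item[(H2)] The Lie derivative along a local holomorphic vector field maps $\mathcal{F}_j$ into $\mathcal{F}_{j+1}$.
\item[(H3)] The cohomology class of a global section of $\mathcal{F}_j$ lies in $F^{2n-j}H^{2n}(U,\mathbb{C})$, where $F^\bullet$ is Deligne's Hodge filtration.
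\end{enumerate}

Our first Lemma requires no assumption on the singularities of $D$.

\begin{lem}
\label{lem:hodge}
There is a point of $X$ at which the germ of $\Theta^n$ does not belong to $\mathcal{F}_{n-1}$.
\end{lem}

\begin{proof}
Let $L_1$ be the pull-back of $L$ to $X$ under the first projection. The local 1-forms $-\sum_i\partial_{z_i}\log K\,dz_i$ define a holomorphic connection on $L_1|_U$, whose curvature is $\Theta$. Hence $[\Theta^n]$ is a non-zero constant multiple of the rational class
$$
\eta:=c_1(L_1)^n\big|_U .
$$
The diagonal is a compact cycle in $U$, and the integral of $\Theta^n$ over it is $(-i)^n\int_M\omega^n$. So $\eta\neq 0$.

The class $\eta$ lies in the image of $H^{2n}(X,\mathbb{Q})$, which is a pure Hodge substructure of weight $2n$ of $H^{2n}(U,\mathbb{Q})$. If $\Theta^n$ were a global section of $\mathcal{F}_{n-1}$, then $\eta\in F^{n+1}$ by (H3). Being real, $\eta$ would lie in $F^{n+1}\cap\overline{F^{n+1}}$, and this space is zero in weight $2n$.
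\end{proof}

Let $p\in X$ be a point as in Lemma \ref{lem:hodge}; clearly $p\in Z$. If $(X,\gamma D)$ were log canonical near $p$, then $\Theta^n$ would have at most logarithmic poles on a log resolution, by Lemma \ref{lem:divisor}. By (H1) its germ would lie in $\mathcal{F}_0\subseteq\mathcal{F}_{n-1}$, which is not the case. So the first alternative holds at $p$.

Thus there are holomorphic coordinates $\zeta$ centered at $p$, and pairwise non-proportional linear forms $\ell_1,\ldots,\ell_r$ defining the branches of $Z$. By Lemma \ref{lem:divisor},
\begin{equation}
\label{eqn:local-form}
\Theta^n=\frac{g(\zeta)\,d\zeta}{\ell_1^{\,\beta_1}\cdots\ell_r^{\,\beta_r}},\qquad d\zeta:=d\zeta_1\wedge\cdots\wedge d\zeta_{2n},
\end{equation}
where $g$ is holomorphic and the positive integers $\beta_i$ are the coefficients of $\gamma D$. Let $m$ be the rank of $(\ell_1,\ldots,\ell_r)$, and $\beta:=\sum_i\beta_i$.

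\begin{lem}
\label{lem:level}
The germ of $\Theta^n$ at $p$ belongs to $\mathcal{F}_{\beta-m}$.
\end{lem}

\begin{proof}
We decompose (\ref{eqn:local-form}) into partial fractions. Suppose that the forms occurring in a denominator satisfy a relation $\ell_j=\sum_{i\in I}\lambda_i\,\ell_i$, with $j\notin I$ and all $\lambda_i\neq 0$. Multiply repeatedly by $1=\sum_{i\in I}\lambda_i\,\ell_i/\ell_j$, until in each term some $\ell_i$ with $i\in I$ has disappeared. This changes neither the degree of the denominator nor the span of the forms occurring in it.

By induction on the number of forms, $\prod_i\ell_i^{-\beta_i}$ is a linear combination of fractions
$$
\prod_{i\in I}\ell_i^{-e_i},\qquad e_i\ge 1,\quad\sum_{i\in I}e_i=\beta,
$$
in which $(\ell_i)_{i\in I}$ consists of $m$ linearly independent forms. Each such fraction is obtained from $\prod_{i\in I}\ell_i^{-1}$ by a constant coefficient differential operator of order $\beta-m$.

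The form $\prod_{i\in I}\ell_i^{-1}\,d\zeta$ is the product of $\bigwedge_{i\in I}d\ell_i/\ell_i$ and a holomorphic form, so it lies in $\mathcal{F}_0$ by (H1). The Lemma now follows from (H2), since $\mathcal{F}_{\beta-m}$ is stable under multiplication by $g$.
\end{proof}

By Lemmas \ref{lem:hodge} and \ref{lem:level}, $\beta-m\ge n$. Near $p$, the linear space $\{\ell_1=\cdots=\ell_r=0\}$ is the locus where $D$ has the same multiplicity $\mu$ as at $p$. It is therefore the germ of an irreducible algebraic subvariety $S$ of codimension $m$, and
$$
\gamma\,\mu=\beta\ge n+m .
$$
By Corollary \ref{cor:multiplicity}, equality holds and $(M,\omega)$ is homogeneous.

\begin{thebibliography}{MMM}

\bibitem[B]{b} R. J. Berman, {\em K-polystability of $\mathbb{Q}$-Fano varieties admitting K\"{a}hler--Einstein metrics}, Invent. Math. \textbf{203} (2016), 973--1025

\bibitem[BB]{bb} A. Bia{\l}ynicki-Birula, {\em Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497

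\bibitem[BJ]{bj} H. Blum, M. Jonsson, {\em Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062

\bibitem[BX]{bx} H. Blum, C. Xu, {\em Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. \textbf{190} (2019), 609--656

\bibitem[CL]{cl} M. Caib\u{a}r, A. Loi, {\em Compact projectively induced K\"{a}hler--Einstein surfaces}, arXiv:2609.22832

\bibitem[Ch]{ch} S.-S. Chern, {\em Einstein hypersurfaces in a K\"{a}hlerian manifold of constant holomorphic curvature}, J. Differential Geom. \textbf{1} (1967), 21--31

\bibitem[F]{f} K. Fujita, {\em A valuative criterion for uniform K-stability of $\mathbb{Q}$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019), 309--338

\bibitem[Ha]{ha} J. Hano, {\em Einstein complete intersections in complex projective space}, Math. Ann. \textbf{216} (1975), 197--208

\bibitem[Hu]{hu} D. Hulin, {\em K\"{a}hler--Einstein metrics and projective embeddings}, J. Geom. Anal. \textbf{10} (2000), 525--528

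\bibitem[L]{li} C. Li, {\em K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017), 3147--3218

\bibitem[LZ]{lz} A. Loi, M. Zedda, {\em K\"{a}hler immersions of K\"{a}hler manifolds into complex space forms}, Lecture Notes of the Unione Matematica Italiana \textbf{23}, Springer, 2018

\bibitem[Ma]{ma} Y. Matsushima, {\em Sur la structure du groupe d'hom\'{e}omorphismes analytiques d'une certaine vari\'{e}t\'{e} k\"{a}hl\'{e}rienne}, Nagoya Math. J. \textbf{11} (1957), 145--150

\bibitem[MP]{mp} M. Musta\c{t}\u{a}, M. Popa, {\em Hodge ideals}, Mem. Amer. Math. Soc. \textbf{262} (2019), no. 1268

\bibitem[Pi]{pi} S. Pinchuk, {\em The scaling method and holomorphic mappings}, Proc. Sympos. Pure Math. \textbf{52}, Part 1, Amer. Math. Soc., 1991, 151--161

\bibitem[Pr]{three} {\em Projectively induced K\"{a}hler--Einstein threefolds}, preprint, arXiv:2612.40889

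\bibitem[Sa]{sa} M. Saito, {\em Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333

\bibitem[Sm]{sm} B. Smyth, {\em Differential geometry of complex hypersurfaces}, Ann. of Math. \textbf{85} (1967), 246--266

\bibitem[T]{ts} K. Tsukada, {\em Einstein K\"{a}hler submanifolds with codimension 2 in a complex space form}, Math. Ann. \textbf{274} (1986), 503--516

\end{thebibliography}
\end{document}
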